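\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\setm}[2]{\{\,#1\mid #2\,\}}
\newcommand{\JJm}[2]{\bigvee\bigl(\,#1\bigm|#2\,\bigr)}
\newcommand{\MMm}[2]{\bigwedge\bigl(\,#1\bigm|#2\,\bigr)}
\newcommand{\UUm}[2]{\bigcup\bigl(\,#1\bigm|#2\,\bigr)}
\newcommand{\jz}{$\{\vee,0\}$}
\newcommand{\TJ}{$(\mathrm{T}_\vee)$}
\newcommand{\R}{\trianglelefteq}
\newcommand{\FL}{\mathrm{F}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\Id}{Id}
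\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title{Tensor products and filtrations of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A lattice $A$ with zero is \emph{amenable} if, for every lattice $B$ with
zero, each element of $A\otimes B$ is a finite union of pure tensors.
G.~Gr\"atzer and F.~Wehrung proved that \emph{$A$ is amenable iff it is
locally finite and its finite sublattices satisfy H.~Gaskill's condition
\TJ, iff it is locally finite and $A\otimes\FL(3)$ is a lattice}.

We give a short proof of this theorem. We treat bi-ideals as sublattices
of the product of $A$ with the dual of $B$, and we read off the order
required by \TJ\ from an explicit lattice of \emph{filtrations}. The only
result quoted is Whitman's embedding of $\FL(n)$ into $\FL(3)$.
\end{abstract}

\maketitle

\section{Introduction}

Two lattices $A$ and $B$ with zero have a tensor product, $A\otimes B$, as
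\jz-semilattices, see G.~A. Fraser \cite{Fr78} and G.~Gr\"atzer and
F.~Wehrung \cite{GW00}. Meets may fail to exist in $A\otimes B$. They do
exist if $A\otimes B$ is \emph{capped}, that is, if each of its elements
is a union of finitely many pure tensors. If this happens for all $B$,
then $A$ is called \emph{amenable}.

In 1999, Gr\"atzer and Wehrung \cite{GW99} described the amenable lattices
by means of the condition \TJ, which comes from H.~Gaskill's work
\cite{Ga72} on transferable semilattices. Writing $\FL(n)$ for the free
lattice on $n$ generators, their result (Corollary~5.4 and Theorem~5 of
\cite{GW99}) reads:

\medskip

\emph{Each of the following properties of a lattice $A$ with zero implies
the others:}
\begin{enumerate}\itshape
\item $A$ is amenable.
\item $A$ is locally finite, and its tensor product with any lattice with
zero is a lattice.
\item $A$ is locally finite, and its tensor product with $\FL(3)$ is a
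lattice.
\item $A$ is locally finite, and \TJ\ holds in all its finite sublattices.
\end{enumerate}

\medskip

The proof in \cite{GW99} develops a theory of step functions and their
adjustment sequences, and shows that $A\otimes B$ is capped iff all these
sequences terminate. One such sequence is then identified with the lower
limit table of a homomorphism, so that the theory of lower bounded
lattices in R.~Freese, J.~Je\v zek, and J.~B. Nation \cite{FJN95} applies.
Preservation theorems for sublattices, quotients, and direct limits
complete the argument. We know of no other proof; the later papers
\cite{GWsurvey} and \cite{We02} quote the result from \cite{GW99}.

Our proof uses none of these tools. Let $B^\dd$ be the dual of $B$. Every
finitely generated sublattice of $A\times B^\dd$ determines an element of
$A\otimes B$, and each of the three nontrivial implications comes from
looking at one sublattice of $A\times B^\dd$.

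To get amenability from \TJ, we write down, by a single recursion, a
sublattice that determines a given element of $A\otimes B$. To get local
finiteness, we take a finitely generated sublattice $S$ of $A$, put
$B=S^\dd$, and look at the diagonal. To get \TJ, we look at the graph of a
dual homomorphism from a free lattice onto a finite sublattice $S$ of $A$.
We factor this map through a lattice of increasing sequences of subsets of
$S$, in which forming a join takes one unit of time. The times at which
the join-irreducible elements appear give the order required by \TJ.

Several ingredients are borrowed. Lemma~\ref{L:sub} is a reformulation of
Fraser's formula for joins of pure tensors, see \cite{Fr78} and Lemma~2.2
of \cite{GW99}. The recursion \eqref{E:f} is modeled on the adjustment
formula of \cite{GW99}, which has its roots in H.~S. Gaskill,
G.~Gr\"atzer, and C.~R. Platt \cite{GGP75}. In Proposition~\ref{P:nec},
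the bi-ideal and the compactness argument are adapted from the proofs of
Theorems~5 and~3 of \cite{GW99}, respectively; extremal preimages are the
basic notion of R.~N. McKenzie's theory of bounded homomorphisms, see
Chapter~2 of \cite{FJN95}. The tensor product of a lattice with its dual
was used by B.~Chornomaz \cite{Ch14} to find a tensor product that is a
lattice but is not capped. Finally, the idea of spreading joins over
integer levels goes back, as far as we recall, to the constructions of
transferability theory \cite{Ga72,GGP75}; filtrations are a variant of it.

Sections~\ref{S:tensor} and~\ref{S:T} contain the definitions and five
elementary lemmas. The theorem is proved in Section~\ref{S:main}. For
finite lattices, \cite{GW99} lists sharp transferability as one more
equivalent condition, by quoting Gaskill's theorem; in
Section~\ref{S:transfer}, we derive this from the same lemmas.
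Section~\ref{S:disc} contains some comments and a problem.

\section{Tensor products}\label{S:tensor}

\subsection{The basic concepts}
Sublattices and ideals are nonempty, and a sublattice need not contain the
zero of the ambient lattice. A subset of a poset is \emph{hereditary} if
it is closed downward. We write $(a]$ for $\setm{x}{x\leq a}$.

Let $A$ and $B$ be lattices with zero, and order $A\times B$
componentwise. A \emph{bi-ideal} is a hereditary subset of $A\times B$
that contains
\[
 \bot=(A\times\{0\})\cup(\{0\}\times B)
\]
and is closed under \emph{lateral joins}, that is, joins of two pairs
that agree in one coordinate. The bi-ideal generated by $\pair ab$ is the
\emph{pure tensor}
\[
 a\otimes b=\bot\cup\bigl((a]\times(b]\bigr).
\]
Clearly,
\begin{equation}\label{E:meet}
 (a\otimes b)\cap(a'\otimes b')=(a\wedge a')\otimes(b\wedge b').
\end{equation}

The \emph{tensor product} $A\otimes B$ is the \jz-semilattice of finitely
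generated bi-ideals, ordered by inclusion. This agrees with the definition
by a universal property. Indeed, if a map $f$ from $A\times B$ to a
\jz-semilattice preserves $\vee$ and $0$ in each variable, then all the
sets $f^{-1}(c]$ are bi-ideals; so, for finite $G\subseteq A\times B$, the
element $\bigvee f[G]$ depends only on the bi-ideal generated by $G$.

\begin{lemma}\label{L:meet}\hfill
\begin{enumerate}
\item If $A\otimes B$ is capped, then it is a lattice.
\item If $A\otimes B$ is a lattice, then its meet is intersection.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$, $K\in A\otimes B$. In case (i), the bi-ideal $H\cap K$ is a
finite union of pure tensors by \eqref{E:meet}, so it is finitely
generated. In case (ii), $H\wedge K$ contains $a\otimes b$ for every
$\pair ab\in H\cap K$, so it equals $H\cap K$.
\end{proof}

\subsection{Representation by sublattices}
The join and the meet of the lattice $A\times B^\dd$ are
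\[
 \pair ab\sqcup\pair{a'}{b'}=\pair{a\vee a'}{b\wedge b'},\qquad
 \pair ab\sqcap\pair{a'}{b'}=\pair{a\wedge a'}{b\vee b'}.
\]
For a sublattice $C$ of $A\times B^\dd$, we put
\[
 \overline C=\UUm{a\otimes b}{\pair ab\in C}.
\]

\begin{lemma}\label{L:sub}\hfill
\begin{enumerate}
\item Every bi-ideal is a sublattice of $A\times B^\dd$.
\item If $C$ is a sublattice of $A\times B^\dd$, then $\overline C$ is a
bi-ideal. If the lattice $C$ is finitely generated, then
$\overline C\in A\otimes B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A bi-ideal containing $\pair ab$ and $\pair{a'}{b'}$ contains
$\pair a{b\wedge b'}$ and $\pair{a'}{b\wedge b'}$, hence their lateral
join $\pair{a\vee a'}{b\wedge b'}$. The case of $\sqcap$ is symmetric.

(ii) The set $\overline C$ is hereditary and contains $\bot$. Let
$\pair xy$, $\pair{x'}y\in\overline C$. If one of $x$, $x'$, $y$ is zero,
then $\pair{x\vee x'}y\in\overline C$ trivially. Otherwise, the two pairs
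lie below elements $\pair ab$ and $\pair{a'}{b'}$ of $C$, and
$\pair{x\vee x'}y$ lies below $\pair{a\vee a'}{b\wedge b'}\in C$. The
other lateral join is symmetric. By (i), a set that generates the lattice
$C$ also generates the bi-ideal $\overline C$.
\end{proof}

\section{The condition \TJ}\label{S:T}

In this section, $S$ is a finite lattice and $\J(S)$ is the poset of its
nonzero join-irreducible elements.

\subsection{Minimal pairs}
For $X$, $Y\subseteq S$, we write $X\ll Y$ if each element of $X$ lies
below some element of $Y$. The next definition is Gaskill's \cite{Ga72},
and the lemma after it is standard.

\begin{definition}
Let $p\in\J(S)$ and $I\subseteq\J(S)-\{p\}$ satisfy $p\leq\bigvee I$. We
call $\pair pI$ a \emph{minimal pair}, and write $I\in\M(p)$, if every
$X\subseteq\J(S)$ with $X\ll I$ and $p\leq\bigvee X$ contains $I$.

The lattice $S$ satisfies \TJ\ if there is a linear order $\R$ on $\J(S)$
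such that $p\R q$ whenever $q\in I\in\M(p)$.
\end{definition}

\begin{lemma}\label{L:min}
Let $p\in\J(S)$.
\begin{enumerate}
\item Every $I\in\M(p)$ is a nonempty antichain, and $p\nleq q$ for all
$q\in I$.
\item If $a$, $a'\in S$ satisfy $p\leq a\vee a'$, $p\nleq a$, and
$p\nleq a'$, then $I\ll\{a,a'\}$ for some $I\in\M(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $p\neq0$, the set $I$ is nonempty. Taking for $X$ the set of
maximal elements of $I$ shows that $I$ is an antichain. If $p\leq q\in I$,
then $X=\{p\}$ gives $I=\{p\}$, which is excluded.

(ii) Consider the hereditary subsets $Z$ of $\J(S)$ with $Z\ll\{a,a'\}$
and $p\leq\bigvee Z$; one of them is $\J(S)\cap((a]\cup(a'])$. Choose such
a $Z$ minimal under inclusion, and let $I$ consist of its maximal
elements. Then $p\notin I$ and $p\leq\bigvee I$. If $X\subseteq\J(S)$,
$X\ll I$, and $p\leq\bigvee X$, then the hereditary subset of $\J(S)$
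generated by $X$ is contained in $Z$, so it equals $Z$. Hence
$I\subseteq X$.
\end{proof}

\subsection{Filtrations}

\begin{definition}
A \emph{filtration} of $S$ is a sequence
$U=\langle U_n\mid n\in\mathbb Z\rangle$ of hereditary subsets of $S$ such
that $U_n=\{0\}$ for all sufficiently small $n$, and
\[
 \bigvee U_n\in U_{n+1},\quad\text{for all }n.
\]
We denote by $\Fil S$ the set of filtrations, ordered by componentwise
inclusion.
\end{definition}

We have $U_n\subseteq(\bigvee U_n]\subseteq U_{n+1}$. As $S$ is finite,
there is therefore an element $a$ of $S$ with $U_n=(a]$ for all large
$n$; we denote it by $\lim U$. For example, for $a\in S$ and
$k\in\mathbb Z$, the sequence $a^{[k]}$ that equals $\{0\}$ for $n<k$ and
$(a]$ for $n\geq k$ is a filtration with limit $a$.

\begin{lemma}\label{L:fil}
$\Fil S$ is a lattice, and $\lim\colon\Fil S\to S$ is a surjective lattice
homomorphism. The join $W$ of a finite nonempty set $\mathcal U$ of
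filtrations is given by
\begin{equation}\label{E:join}
 W_n=Z_n\cup\Bigl(\bigvee Z_{n-1}\Bigr],\quad\text{where }
 Z_n=\UUm{U_n}{U\in\mathcal U}.
\end{equation}
\end{lemma}

\begin{proof}
The componentwise intersection of two filtrations is a filtration, so it
is their meet. Define $W$ by \eqref{E:join}. From $Z_{n-1}\subseteq Z_n$,
we get $\bigvee W_n=\bigvee Z_n\in W_{n+1}$, so $W$ is a filtration. Any
upper bound $V$ of $\mathcal U$ satisfies $Z_n\subseteq V_n$ and
$\bigvee Z_{n-1}\leq\bigvee V_{n-1}\in V_n$, whence $W\leq V$. Thus $W$
is the join. Taking $n$ large in these descriptions, we see that $\lim$
preserves meets and joins. It is surjective since $\lim a^{[0]}=a$.
\end{proof}

The shift from $n$ to $n-1$ in \eqref{E:join} is what produces \TJ:

\begin{lemma}\label{L:rank}
Let $\sigma\colon\J(S)\to\Fil S$ be a map such that $\lim\sigma(p)=p$ for
all $p\in\J(S)$, and $\sigma(p)\leq\bigvee\sigma[I]$ for all minimal pairs
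$\pair pI$. Then $S$ satisfies~\TJ.
\end{lemma}

\begin{proof}
Let $r(p)$ be the least integer $n$ with $p\in\sigma(p)_n$. It suffices to
prove that $r(q)<r(p)$ whenever $q\in I\in\M(p)$, for then we can list
$\J(S)$ by nonincreasing values of $r$.

Put $n=r(p)$ and $Z_k=\UUm{\sigma(q)_k}{q\in I}$, for $k\in\mathbb Z$.
Since $\sigma(q)_k\subseteq(q]$, we have $Z_k\ll I$. In particular,
$p\notin Z_n$, by Lemma~\ref{L:min}(i). So \eqref{E:join} yields
\[
 p\leq\bigvee Z_{n-1}=\bigvee\bigl(Z_{n-1}\cap\J(S)\bigr),
\]
the equality holding because $Z_{n-1}$ is hereditary. As $\pair pI$ is a
minimal pair, $I\subseteq Z_{n-1}$. Thus each $q\in I$ belongs to
$\sigma(q')_{n-1}\subseteq(q']$ for some $q'\in I$. Since $I$ is an
antichain, $q'=q$, and so $r(q)\leq n-1$.
\end{proof}

\section{Amenable lattices}\label{S:main}

We prove the three implications one at a time, beginning with the
sufficiency of~\TJ. Throughout, $A$ is a lattice with zero.

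\begin{proposition}\label{P:suff}
If $A$ is locally finite and its finite sublattices satisfy \TJ, then $A$
is amenable.
\end{proposition}

\begin{proof}
Let $B$ be a lattice with zero, and let $H$ be the bi-ideal generated by a
finite set $G\subseteq A\times B$. Choose a finite sublattice $S$ of $A$
with $0\in S$ and $G\subseteq S\times B$. By \TJ, we can define
$f\colon\J(S)\to B$ by downward recursion along~$\R$:
\begin{equation}\label{E:f}
 f(p)=\JJm{b}{\pair ab\in G,\ p\leq a}\vee
 \JJm{\textstyle\bigwedge f[I]}{I\in\M(p)},
\end{equation}
where an empty join is $0$.

By downward induction, $\pair p{f(p)}\in H$. Indeed, for $I\in\M(p)$, the
induction hypothesis and Lemma~\ref{L:sub}(i) give
$\pair{\bigvee I}{\bigwedge f[I]}\in H$. So $\pair py\in H$ for every
joinand $y$ in \eqref{E:f}, and we take lateral joins.

Now put
\[
 C=\setm{\pair ab\in S\times B}
 {b\leq f(p)\text{ for all }p\in\J(S)\text{ with }p\leq a}.
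\]
Clearly, $C$ contains $G$ and is closed under $\sqcap$. To see that it is
closed under $\sqcup$, let $\pair ab$, $\pair{a'}{b'}\in C$, and let
$p\in\J(S)$ satisfy $p\leq a\vee a'$. If $p\leq a$ or $p\leq a'$, then
$b\wedge b'\leq f(p)$. Otherwise, Lemma~\ref{L:min}(ii) provides
$I\in\M(p)$ with $I\ll\{a,a'\}$, and then
$b\wedge b'\leq\bigwedge f[I]\leq f(p)$.

So $\overline C$ is a bi-ideal containing $G$. For $a\in S-\{0\}$, put
\[
 g(a)=\MMm{f(p)}{p\in\J(S),\ p\leq a}.
\]
Then $\pair a{g(a)}$ is the join in $A\times B^\dd$ of the pairs
$\pair p{f(p)}$ with $p\leq a$, so it belongs to $H$. Therefore,
\[
 H\subseteq\overline C
 =(0\otimes0)\cup\UUm{a\otimes g(a)}{a\in S-\{0\}}\subseteq H,
\]
and $H$ is a finite union of pure tensors.
\end{proof}

\begin{proposition}\label{P:locfin}
Let $S$ be a finitely generated sublattice of $A$. If $A\otimes S^\dd$ is
capped, then $S$ is finite.
\end{proposition}

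\begin{proof}
Note that $S$ has a unit $1_S$, which is the zero of $B=S^\dd$. The
diagonal $\setm{\pair ss}{s\in S}$ is a finitely generated sublattice of
$A\times B^\dd=A\times S$. By Lemma~\ref{L:sub}(ii),
$H=\UUm{s\otimes s}{s\in S}$ belongs to $A\otimes B$. So $H$ is a finite
union of pure tensors. Each of them is generated by one pair, hence is
contained in some $s\otimes s$. Thus $H=\UUm{t\otimes t}{t\in E}$ for a
finite set $E\subseteq S$.

Let $s\in S-\{0_A,1_S\}$. Then $\pair ss\in H-\bot$, so there is $t\in E$
such that $s\leq t$ holds both in $A$ and in $S^\dd$, that is, $s=t$.
Hence $S\subseteq E\cup\{0_A,1_S\}$.
\end{proof}

\begin{proposition}\label{P:nec}
Let $S$ be a finite sublattice of $A$, and let $B$ be a lattice with zero
having a sublattice $F$ isomorphic to $\FL(|S|)$. If $A\otimes B$ is a
lattice, then $S$ satisfies \TJ.
\end{proposition}

\begin{proof}
Let $x_a$, for $a\in S$, be free generators of $F$, and let $e$ be the
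unit of $F$. Let $\lambda\colon F\to(\Fil S)^\dd$ be the homomorphism with
$\lambda(x_a)=a^{[0]}$, and put $h(w)=\lim\lambda(w)$. Thus $h(x_a)=a$,
and $\lambda$ and $h$, as maps to $\Fil S$ and $S$, interchange joins and
meets. The set $C=\setm{\pair{h(w)}w}{w\in F}$ is a sublattice of
$A\times B^\dd$ isomorphic to $F^\dd$, so $\overline C\in A\otimes B$ by
Lemma~\ref{L:sub}(ii).

Let $p\in\J(S)$, and let $p_*$ be its lower cover in $S$. The set
\[
 F_p=\setm{w\in F}{p\leq h(w)}
\]
contains $x_p$ and is closed under joins. We claim that it has a largest
element.

For $w\in F_p$, the pairs $\pair{p_*}e$ and $\pair pw$ form a chain in
$A\times B^\dd$. So, by Lemma~\ref{L:sub}(ii), the sets
\[
 K_w=(p_*\otimes e)\cup(p\otimes w),\quad\text{for }w\in F_p,
\]
are bi-ideals, and they form an upward directed family. Their union
contains
\[
 V=\overline C\cap(p\otimes e)=\UUm{(h(w)\wedge p)\otimes w}{w\in F},
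\]
because $h(w)\wedge p\leq p_*$ for $w\notin F_p$. By
Lemma~\ref{L:meet}(ii), $V$ is finitely generated, so $V\subseteq K_u$ for
some $u\in F_p$. For every $w\in F_p$, we now have
$\pair pw\in V\subseteq K_u$. As $p\nleq p_*$, this forces $w\leq u$
(trivially so if $w=0_B$). The claim is proved.

Let $w_p$ be the largest element of $F_p$, and put
$\sigma(p)=\lambda(w_p)$. From $x_p\leq w_p$, we obtain
$p\leq h(w_p)\leq h(x_p)=p$, that is, $\lim\sigma(p)=p$. If $I\in\M(p)$,
then $w=\MMm{w_q}{q\in I}$ satisfies $h(w)=\bigvee I\geq p$. Hence
$w\leq w_p$, and in $\Fil S$,
\[
 \sigma(p)\leq\lambda(w)=\bigvee\sigma[I].
\]
By Lemma~\ref{L:rank}, $S$ satisfies \TJ.
\end{proof}

It remains to put the pieces together. We use the following theorem of
P.~M. Whitman \cite{Wh42}, see also Theorem~VI.2.8 of \cite{Gr98}:
\emph{for every positive integer $n$, the lattice $\FL(3)$ has a
sublattice isomorphic to $\FL(n)$.}

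\begin{theorem}[Gr\"atzer and Wehrung]\label{T:main}
Each of the following properties of a lattice $A$ with zero implies the
others:
\begin{enumerate}
\item $A$ is amenable.
\item $A$ is locally finite, and its tensor product with any lattice with
zero is a lattice.
\item $A$ is locally finite, and its tensor product with $\FL(3)$ is a
lattice.
\item $A$ is locally finite, and \TJ\ holds in all its finite sublattices.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) \emph{implies} (ii) by Proposition~\ref{P:locfin} and
Lemma~\ref{L:meet}(i).

(ii) \emph{implies} (iii) because $\FL(3)$ has a zero.

(iii) \emph{implies} (iv) by Whitman's theorem and
Proposition~\ref{P:nec}.

(iv) \emph{implies} (i) by Proposition~\ref{P:suff}.
\end{proof}

If $a$, $b$, $c$ are the atoms of the diamond $M_3$, then
$\pair a{\{b,c\}}$ and $\pair b{\{a,c\}}$ are minimal pairs, so \TJ\
fails. We recover the answer given in \cite{GW99} to a question of R.~W.
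Quackenbush:

\begin{corollary}
The semilattice $M_3\otimes\FL(3)$ is not a lattice.
\end{corollary}

\section{Sharply transferable semilattices}\label{S:transfer}

For a join-semilattice $L$, let $\Id L$ be the join-semilattice of its
ideals. A finite join-semilattice $S$ is \emph{sharply transferable} if,
for every $L$ and every join-embedding $\varphi\colon S\to\Id L$, there is
a join-embedding $\xi\colon S\to L$ such that
\begin{equation}\label{E:sharp}
 \xi(x)\in\varphi(y)\quad\text{iff}\quad x\leq y,
 \qquad\text{for all }x,\,y\in S.
\end{equation}

\begin{proposition}[Gaskill \cite{Ga72}]\label{P:Gaskill}
A finite lattice $S$ is sharply transferable as a join-semilattice iff it
satisfies \TJ.
\end{proposition}

\begin{proof}
Let $S$ be sharply transferable. Put $L=\Fil S$ and
$\varphi(a)=\setm{U\in L}{\lim U\leq a}$. By Lemma~\ref{L:fil}, $\varphi$
is an order-embedding of $S$ into $\Id L$. It preserves joins: if
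$\lim U\leq a\vee b$ and $U_k=\{0\}$, then $U\leq a^{[k]}\vee b^{[k]}$ by
\eqref{E:join}. Take a join-embedding $\xi$ satisfying \eqref{E:sharp}.
Then $\lim\xi(x)=x$ for all $x$, so Lemma~\ref{L:rank} applies to the
restriction of $\xi$ to $\J(S)$.

The converse is the usual argument. Assume \TJ, and let
$\varphi\colon S\to\Id L$ be a join-embedding. Pick $t_0\in\varphi(0)$.
For $p\in\J(S)$, pick $t_p\in\varphi(p)$ lying in no $\varphi(y)$ with
$p\nleq y$; a join of one witness for each such $y$ will do. This property
survives if $t_p$ is enlarged within $\varphi(p)$.

Run through $\J(S)$ upward along $\R$. At the step $p$, for each
$I\in\M(p)$, we have $t_p\in\bigvee\varphi[I]$, so we can enlarge the
elements $t_q\in\varphi(q)$, for $q\in I$, to achieve
$t_p\leq\JJm{t_q}{q\in I}$. Later steps leave $t_p$ unchanged, so this
inequality persists. At the end, put
\[
 \xi(x)=t_0\vee\JJm{t_p}{p\in\J(S),\ p\leq x}\in\varphi(x).
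\]
By Lemma~\ref{L:min}(ii), $\xi$ preserves joins. If $x\nleq y$, then
$p\leq x$ and $p\nleq y$ for some $p\in\J(S)$, so
$\xi(x)\notin\varphi(y)$. This proves \eqref{E:sharp}, which also shows
that $\xi$ is one-to-one.
\end{proof}

Together with Theorem~\ref{T:main}, this gives the remaining form of the
characterization in \cite{GW99}:

\begin{corollary}
A finite lattice is amenable iff its join-semilattice is sharply
transferable, iff it satisfies \TJ.
\end{corollary}

\begin{proof}
An amenable finite lattice satisfies \TJ\ by Theorem~\ref{T:main}. If a
finite lattice $A$ satisfies \TJ, then the proof of
Proposition~\ref{P:suff} applies with $S=A$. Now use
Proposition~\ref{P:Gaskill}.
\end{proof}

\section{Discussion}\label{S:disc}

Whitman's theorem serves only to bring the number of generators in
Theorem~\ref{T:main}(iii) down to three. For the equivalence of (i), (ii),
and (iv), one can take $B=\FL(|S|)$ in Proposition~\ref{P:nec}, and then
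nothing is used about free lattices except their universal property.

Wehrung \cite{We02} later proved that local finiteness can be dropped from
(ii) and~(iii). This is a separate result, based on Whitman's condition,
and we neither use it nor reprove it.

Since Proposition~\ref{P:locfin} tests $A$ only against the duals of its
own sublattices, it can be relativized to any variety containing $A^\dd$.
For instance:

\begin{corollary}
Let $A$ be a modular lattice with zero. If $A\otimes B$ is capped for
every modular lattice $B$ with zero, then $A$ is locally finite.
\end{corollary}

The modularity of $A$ cannot be omitted, by Theorem~4 of \cite{We02}. We
do not know whether the other hypothesis can be weakened:

\begin{problem}
Let $A$ be a modular lattice with zero such that $A\otimes B$ is a lattice
for every modular lattice $B$ with zero. Must $A$ be locally finite?
\end{problem}

A positive answer to Problem~1 of \cite{We02} for the variety of modular
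lattices would imply a positive answer here.

\end{document}
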